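\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=480pt,textheight=650pt,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Gaussian deconvolution on $\R^d$ by a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu's Gaussian deconvolution theorem gives the $|x|^{-(d-2)}$ asymptotics of the solution of $(\delta-J)*G=g$ on $\R^d$, $d\ge3$, for a signed kernel $J$ satisfying moment conditions and an infrared bound. We give a short, self-contained proof under weaker hypotheses. Convolving with a smoothed Newtonian kernel cancels the zero of $1-\hat J$, and the resulting equation is solved by a geometric series. The proof uses no weak derivatives and no estimates on higher derivatives of Fourier transforms.
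\end{abstract}

\section{Introduction}

\subsection{The theorem}

Let $d\ge 3$ and let $\delta$ be the Dirac mass at $0$. Write
\[
\hat f(k)=\int_{\R^d} f(x)e^{ik\cdot x}\,dx,\qquad
V^\vee(x)=\int_{\R^d} V(k)e^{-ik\cdot x}\,\frac{dk}{(2\pi)^d}.
\]
The lace expansion leads to equations $(\delta-J)*G=g$ in which $J$ may take negative values. The solution of interest is
\[
G=g+H,\qquad H=\Big(\frac{\hat J\hat g}{1-\hat J}\Big)^{\!\vee}.
\]

\begin{theorem}\label{thm}
Let $d\ge3$, and let $J,g\in L^1\cap L^2(\R^d)$ be real functions such that:
\begin{itemize}
\item[\rm(A)] $J$ is even, $\hat J(0)=1$, and $1-\hat J(k)\ge K\min(|k|^2,1)$ for some $K>0$ and all $k$;
\item[\rm(B)] $|x|^{2+\eps}J\in L^1$ for some $\eps>0$, and, if $d\ge5$, $|x|^{d-2}J\in L^p$ for some $1\le p<d/4$;
\item[\rm(C)] $|x|^{d-2}g\in L^q$ for some $1\le q<d/2$, and $(J*g)(x)=o(|x|^{2-d})$ as $|x|\to\infty$.
\end{itemize}
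Then the matrix $\Sigma_{ij}=\int x_ix_jJ(x)\,dx$ is positive definite and, as $|x|\to\infty$,
\begin{equation}\label{eq:main}
H(x)=\hat g(0)N(x)+o(|x|^{2-d}),\qquad
N(x)=\frac{\Gamma(\frac{d-2}2)}{2\pi^{d/2}\sqrt{\det\Sigma}}\;\frac1{(x\cdot\Sigma^{-1}x)^{(d-2)/2}} .
\end{equation}
If also $g(x)=o(|x|^{2-d})$, then $G$ has the same asymptotics.
\end{theorem}

\paragraph{Theorem~\ref{thm} covers Liu's hypotheses.}
Liu \cite[Assumption~1.1, Theorem~1.3]{Liu} assumes (A) and the following, for both $h=J$ and $h=g$: the function $h$ is even; $h$ and $|x|^2h$ lie in $L^1\cap L^2$; $|x|^{2+\eps}h\in L^1$ for some $\eps>0$; and, if $d\ge5$, $|x|^{d-2}h\in L^p\cap L^2$ for some $1\le p<d/4$.

These conditions include (B). They give the first half of (C), with $q=1$ if $d\le4$ and $q=p$ if $d\ge5$. They also give $|x|^{d-2}h\in L^2$ in every dimension. The second half of (C) then follows from
\[
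|x|^{d-2}|J*g|\le 2^{d-2}\Big[\big(|\cdot|^{d-2}|J|\big)*|g|+|J|*\big(|\cdot|^{d-2}|g|\big)\Big],
\]
because a convolution of two $L^2$ functions vanishes at infinity.

\paragraph{A correction.}
The November 2024 version of \cite{Liu} states \eqref{eq:main} with the diagonal part of $\Sigma$ in place of $\Sigma$. The proof of Lemma~3.1 there takes mixed second moments to vanish by evenness. They do vanish if the functions are even in each coordinate, but $J(-x)=J(x)$ is not enough. Theorem~\ref{thm} gives the printed formula whenever $\Sigma$ is diagonal or $\hat g(0)=0$. In all other cases the full matrix is necessary; see Section~\ref{sec:rem}.

\subsection{Previous proofs}

On $\Z^d$, such asymptotics for signed kernels were proved by Hara, van der Hofstad and Slade \cite{HHS} for spread-out models, and by Hara \cite{Hara} for kernels with $|J(x)|\le C(1+|x|)^{-d-2-\rho}$, $\rho>0$. Both proofs use intricate Fourier analysis. Hara's method was recently extended to noncentred lattice kernels in \cite{LS26}. Slade \cite{Slade} found a much simpler argument for weakly self-avoiding walk, and Liu and Slade \cite{LS} extended it to all $\rho>\max(0,\frac{d-8}2)$. Liu \cite{Liu} adapted that method to $\R^d$ and to moment hypotheses. His theorem is applied to self-repellent Brownian motion in \cite{Liu} and to continuum percolation in \cite{DL}.

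To our knowledge, Liu's is the simplest existing proof of the theorem. It subtracts from $H$ a multiple of the Green function of a Gaussian random walk, and shows that the Fourier transform of the remainder has $d-2$ integrable weak derivatives. This takes an asymptotic formula for that Green function, the product and quotient rules for weak derivatives from \cite[Appendix~A]{LS}, and four further lemmas \cite[Lemmas~2.1--2.3 and~3.1]{Liu}. These lemmas interpolate moments, bound derivatives of each order by the Hausdorff--Young inequality, control products of derivatives at large $k$, and extract a cancellation at $k=0$. They are then combined on each term of the $(d-2)$-fold derivative of a quotient.

\subsection{What is new}

The main contribution is a proof that needs none of those steps. Let $\Phi$ be a smoothed version of $N$. We regard $\delta+\Phi$ as an approximate inverse of $\delta-J$ and consider
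\[
\beta=(\delta-J)*(\delta+\Phi).
\]
One Taylor expansion of the explicit function $\Phi$ shows that $\beta$ decays fast enough for convolution with it to preserve $|x|^{2-d}$ asymptotics. The infrared bound gives $\inf\hat\beta>0$. So $\beta$ can be inverted by a geometric series, and the limit is taken term by term.

Only three derivatives of $\Phi$ appear, whatever the dimension. Of the smoothness of $\hat J$ we use only its second-order expansion at $0$, and large $k$ needs no separate argument. Beyond calculus and basic integration theory, the tools are the inequalities of H\"older and Young, Fourier inversion, Plancherel's theorem and the Riemann--Lebesgue lemma.

The hypotheses also become weaker. We need no symmetry of $g$ and no weighted $L^2$ bounds, and for pointwise decaying kernels the restriction $\rho>\frac{d-8}2$ disappears (Section~\ref{sec:rem}).

\paragraph{Sources of ideas.}
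Bolthausen, van der Hofstad and Kozma \cite{BHK} convolve with the lattice Green function, use a Taylor expansion, and invert in a Banach algebra. Their deconvolution lemma gives an upper bound for small perturbations of the lattice Laplacian that decay like $|x|^{-d-4}$. We follow that plan, but with a norm suited to moment hypotheses and exact asymptotics, and with no small parameter. Smallness is replaced by Lemma~\ref{lem:tame}(ii), a form of Wiener's lemma, which we prove by the approximation idea of Newman \cite{Newman}. Dividing out a zero and then using Wiener's lemma goes back to renewal theory \cite{EFP}, and Banach algebras are used to carry tail asymptotics in \cite{CNW}. No result of these papers is assumed.

\section{Proof of Theorem~\ref{thm}}

Put $\jb x=1+|x|$ and $w(x)=\jb x^{d-2}$. We write $\lesssim$ for an inequality up to a constant factor, and $\asymp$ when it holds in both directions. We may assume $\eps\le1$.

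Let $Q(k)=\frac12k\cdot\Sigma k$. Since $J$ is even, has integral $1$ and has a finite second moment,
\begin{equation}\label{eq:Q}
1-\hat J(k)=Q(k)+o(|k|^2)\qquad(k\to0).
\end{equation}
Hence (A) gives $Q(k)\ge K|k|^2$, and $\Sigma$ is positive definite. The integral defining $H$ converges absolutely by (A), because $\hat J\hat g\in L^1\cap L^\infty$ and $d\ge3$.

\subsection{The smoothed Newtonian kernel}

Let $\phi_t=(e^{-tQ})^\vee$ be the centred Gaussian density with covariance $t\Sigma$. The substitution $z=x\cdot\Sigma^{-1}x/(2t)$ gives $\int_0^\infty\phi_t(x)\,dt=N(x)$. Define
\[
\Phi=\int_1^\infty\phi_t\,dt=\big(e^{-Q}/Q\big)^\vee ,
\]
where $e^{-Q}/Q\in L^1$. Since $\phi_t(x)=t^{-d/2}\phi_1(x/\sqrt t)$, we have $|\nabla^j\phi_t(x)|\lesssim(t+|x|^2)^{-(d+j)/2}$ for all $t>0$. Integrating this bound, and the heat equation, over $t\ge1$ gives
\begin{equation}\label{eq:Phi}
|\nabla^j\Phi(x)|\lesssim\frac{\jb x^{-j}}{w(x)}\quad(0\le j\le3),\qquad\qquad
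\tfrac12\sum_{i,l}\Sigma_{il}\,\partial_i\partial_l\Phi=-\phi_1 .
\end{equation}
Integrating the bound over $t\le1$ gives $N-\Phi=O(|x|^{-d})$. As $\Phi$ is positive and continuous, it follows that $\Phi\asymp1/w$. It also follows that $\Phi(x-y)/\Phi(x)\to1$ as $|x|\to\infty$, uniformly for $y$ in bounded sets. To prove \eqref{eq:main} it suffices to show that $H/\Phi\to\hat g(0)$ at infinity.

\subsection{Tame kernels}

A \emph{kernel} is a measure $\mu=a\delta+f$ with $a\in\R$ and $f\in L^1$. We write $\hat\mu=a+\hat f$ and $|\mu|=|a|\delta+|f|$. By Fubini's theorem, $\mu*V^\vee=(\hat\mu V)^\vee$ for every $V\in L^1$. Define
\[
\norm\mu_\Phi=\sup_x\frac{(|\mu|*\Phi)(x)}{\Phi(x)} .
\]
Thus $|u|\le M\Phi$ implies $|\mu*u|\le M\norm\mu_\Phi\Phi$, and $\norm{\mu*\nu}_\Phi\le\norm\mu_\Phi\norm\nu_\Phi$. Letting $|x|\to\infty$ and using Fatou's lemma gives $\norm\mu_\Phi\ge|a|+\norm f_1\ge\norm{\hat\mu}_\infty$.

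If $1\le q<d/2$, the conjugate exponent satisfies $q'>d/(d-2)$, so $1/w\in L^{q'}$. In particular, $wf\in L^q$ implies $f\in L^1$. Since $w(x)\lesssim w(y)+w(x-y)$, H\"older's inequality gives
\begin{equation}\label{eq:crit}
\norm f_\Phi\lesssim\sup_x\int\Big(\frac1{w(x-y)}+\frac1{w(y)}\Big)w(y)|f(y)|\,dy\lesssim\norm{wf}_q\qquad(1\le q<d/2).
\end{equation}

Call $\mu=a\delta+f$ \emph{tame} if $f$ is a $\norm\cdot_\Phi$-limit of functions in $C_c$, the continuous functions of compact support. Tame kernels have finite norm and form a vector space. By \eqref{eq:crit} and the density of $C_c$ in $L^q$,
\begin{equation}\label{eq:tame}
wf\in L^q\text{ for some }1\le q<d/2\quad\Longrightarrow\quad f\text{ is tame}.
\end{equation}
In particular, $J$ and $g$ are tame. Indeed, \eqref{eq:tame} applies with $q=1$ to their parts on $\{|x|\le1\}$. It applies to their parts on $\{|x|>1\}$ by (B) and (C), where for $J$ we take $q=1$ if $d\le4$ and $q=p$ if $d\ge5$.

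\begin{lemma}\label{lem:tame}
Let $\mu$ be tame.
\begin{itemize}
\item[\rm(i)] If $u/\Phi$ is bounded and tends to $\ell$ at infinity, then $(\mu*u)/\Phi$ is bounded and tends to $\hat\mu(0)\ell$.
\item[\rm(ii)] If $\norm{\hat\mu}_\infty<1$, then $\sum_{n\ge0}\norm{\mu^{*n}}_\Phi<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $\eta>0$, write $\mu=\nu+e$ with $\nu=a\delta+h$, $h\in C_c$ and $\norm e_\Phi\le\eta$.

(i) Boundedness follows from $\norm\mu_\Phi<\infty$. Since $u(x-y)/\Phi(x)\to\ell$ uniformly for $y$ in bounded sets, $(\nu*u)/\Phi\to\hat\nu(0)\ell$. Both $|e*u|/\Phi$ and $|\hat e(0)\ell|$ are at most $\eta\sup|u/\Phi|$. Let $\eta\to0$.

(ii) Fix $\eta$ so small that $\theta=\norm{\hat\mu}_\infty+\eta$ satisfies $\theta+\eta<1$. Then $|\hat\nu|\le\theta$, and $|a|\le\theta$ by the Riemann--Lebesgue lemma. For $j\ge1$ we have $\nu^{*j}=a^j\delta+h_j$, where $h_j\in C_c$ is supported in a ball of radius $O(j)$ about $0$, and
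\[
|\hat h_j|=|\hat\nu^j-a^j|\le j\theta^{j-1}|\hat h| .
\]
By \eqref{eq:crit} with $q=1$, the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\norm{h_j}_\Phi\lesssim\norm{wh_j}_1\lesssim j^{d-2}\,j^{d/2}\norm{h_j}_2\lesssim j^{2d}\theta^j ,
\]
with constants independent of $j$. So $\norm{\nu^{*j}}_\Phi\lesssim(1+j)^{2d}\theta^j$ for all $j\ge0$. The binomial theorem now gives the summable bound
\[
\norm{\mu^{*n}}_\Phi\le\sum_{j=0}^n\binom nj\norm{\nu^{*j}}_\Phi\,\eta^{n-j}\lesssim(1+n)^{2d}(\theta+\eta)^n . \qedhere
\]
\end{proof}

\subsection{The Taylor expansion}

\begin{lemma}\label{lem:psi}
The function $\psi=\Phi-J*\Phi$ is tame.
\end{lemma}

\begin{proof}
Let $T(x,y)=\Phi(x)-y\cdot\nabla\Phi(x)+\frac12y\cdot\nabla^2\Phi(x)y$. The moments of $J$ of orders $0,1,2$ are $1,0,\Sigma$. So \eqref{eq:Phi} gives $\int J(y)T(x,y)\,dy=\Phi(x)-\phi_1(x)$, that is,
\begin{equation}\label{eq:psi}
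\psi(x)=\phi_1(x)-\int J(y)\big[\Phi(x-y)-T(x,y)\big]\,dy .
\end{equation}
Put $\tau=|y|/\jb x$. For each fixed $s\ge0$ we claim that
\[
|\Phi(x-y)-T(x,y)|\lesssim\frac{\tau^{2+\eps}}{w(x)}+\tau^s\,\Phi(x-y).
\]
If $\tau\le\frac12$, then $\jb z\ge\frac12\jb x$ for $z$ on the segment from $x$ to $x-y$. By Taylor's theorem and \eqref{eq:Phi}, the left side is then $\lesssim\tau^3/w(x)\le\tau^{2+\eps}/w(x)$. If $\tau>\frac12$, then $1\lesssim\tau^s$, and \eqref{eq:Phi} gives $|T(x,y)|\lesssim(1+\tau+\tau^2)/w(x)\lesssim\tau^{2+\eps}/w(x)$. This proves the claim.

Insert the claim in \eqref{eq:psi} and use $|y|^{2+\eps}J\in L^1$. With $J_s(y)=|y|^s|J(y)|$, we obtain
\begin{equation}\label{eq:wpsi}
w(x)|\psi(x)|\lesssim\jb x^{-2-\eps}+\jb x^{d-2-s}(\Phi*J_s)(x).
\end{equation}
By \eqref{eq:tame}, it suffices to show that both terms lie in $L^q$ for all $1/q$ slightly larger than $2/d$. The first term lies in $L^q$ whenever $1/q<(2+\eps)/d$. For the second, note that $\Phi\in L^r$ whenever $0\le1/r<1-2/d$.
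\begin{itemize}
\item If $d\ge5$, take $s=d-2$, so that $J_s\in L^p$. Young's inequality gives $\Phi*J_s\in L^q$ whenever $0\le 1/q<1/p-2/d$. This suffices, since $1/p>4/d$.
\item If $d\le4$, take $s=2+\eps$, so that $J_s\in L^1$. Then $\Phi*J_s\in L^r$ for $0\le1/r<(d-2)/d$, while $\jb x^{d-4-\eps}\in L^t$ for $0\le1/t<(4+\eps-d)/d$. By H\"older's inequality, their product lies in $L^q$ whenever $0\le1/q<(2+\eps)/d$.\qedhere
\end{itemize}
\end{proof}

\subsection{The geometric series}

The kernel $\beta=\delta-J+\psi$ is tame by Lemma~\ref{lem:psi}. Since $\psi=((1-\hat J)e^{-Q}/Q)^\vee$ is integrable, Fourier inversion gives
\[
\hat\beta=(1-\hat J)P\quad\text{on }\R^d\setminus\{0\},\qquad\text{where } P=1+e^{-Q}/Q .
\]
By continuity and \eqref{eq:Q}, $\hat\beta(0)=1$. From $e^{-Q}\ge1-Q$ we get $P\ge\max(1,1/Q)$, so (A) gives $\inf\hat\beta>0$. Set
\[
\lambda=1/\norm{\hat\beta}_\infty,\qquad\mu=\delta-\lambda\beta .
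\]
Then $\mu$ is tame, $\hat\mu(0)=1-\lambda$, and $0\le\hat\mu\le1-\lambda\inf\hat\beta<1$.

Let $V=\hat J\hat gP\in L^1$, and let $u=V^\vee=J*g+J*(g*\Phi)$. The function $J*g$ is bounded, and it is $o(\Phi)$ by (C). Applying Lemma~\ref{lem:tame}(i) to $g$ and then to $J$, we see that $u/\Phi$ is bounded and tends to $\hat J(0)\hat g(0)=\hat g(0)$.

The geometric series
\[
\frac{\hat J\hat g}{1-\hat J}=\frac V{\hat\beta}=\frac{\lambda V}{1-\hat\mu}=\lambda\sum_{n\ge0}\hat\mu^nV
\]
converges in $L^1$. Taking inverse transforms gives, for every $x$,
\[
\frac{H(x)}{\Phi(x)}=\lambda\sum_{n\ge0}\frac{(\mu^{*n}*u)(x)}{\Phi(x)} .
\]
The $n$th term of the sum is bounded in absolute value by $\norm{\mu^{*n}}_\Phi\sup|u/\Phi|$, which is summable by Lemma~\ref{lem:tame}(ii). By $n$ applications of Lemma~\ref{lem:tame}(i), this term tends to $(1-\lambda)^n\hat g(0)$. Dominated convergence yields
\[
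\lim_{|x|\to\infty}\frac{H(x)}{\Phi(x)}=\lambda\sum_{n\ge0}(1-\lambda)^n\,\hat g(0)=\hat g(0).
\]
This proves \eqref{eq:main}. The statement about $G=g+H$ follows at once. \qed

\section{Remarks on the statement}\label{sec:rem}

\paragraph{The full matrix is needed.}
Suppose that $\hat g(0)\ne0$ and that \eqref{eq:main} also holds with $N$ replaced by the function $N_0$ built from the diagonal part $\Sigma_0$ of $\Sigma$. Then $N-N_0$ is homogeneous of degree $2-d$ and is $o(|x|^{2-d})$, so it vanishes. Hence $\Sigma^{-1}$ is a multiple of $\Sigma_0^{-1}$, and $\Sigma$ is diagonal. Non-diagonal $\Sigma$ does occur under the hypotheses of \cite{Liu}: take $J=g$ to be a centred Gaussian density with non-diagonal covariance.

\paragraph{Pointwise decay.}
Suppose that $|J(x)|+|g(x)|\lesssim\jb x^{-d-2-\rho}$ for some $\rho>0$. Then $|x|^{2+\eps}J\in L^1$ for $0<\eps<\rho$. Also $|x|^{d-2}J$ and $|x|^{d-2}g$ lie in $L^p$ for every $p\ge1$ with $p>d/(4+\rho)$, and $|J*g|\lesssim\jb x^{-d-2-\rho}$. So (B) and (C) hold for every $\rho>0$.

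For example, the probability density $J=g=c\jb x^{-d-2-\rho}$ satisfies (A), because its covariance is positive definite, $\hat J<1$ away from $0$, and $\hat J\to0$ at infinity. If $d\ge9$ and $0<\rho\le\frac{d-8}2$, then $|x|^{d-2}J\notin L^2$. This example is therefore covered by Theorem~\ref{thm} but not by \cite{Liu}.

\paragraph{The condition on $J*g$ is necessary.}
Assume all the other hypotheses of Theorem~\ref{thm}. The function $H$ is bounded and satisfies $J*g=H-J*H$. If \eqref{eq:main} holds, then Lemma~\ref{lem:tame}(i) with $\mu=\delta-J$ and $u=H$ gives $J*g=o(|x|^{2-d})$.

\end{document}
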